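# Schwinger Terms in AdS₄ Soft Algebras from Light Ray Sum Rules in CFT₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light transforms of the conserved currents of a CFT₃, with their conformal descendants, have been argued to generate the soft $S$-algebra. Those of the stress tensor have been argued to generate $\mathcal L_\Lambda w_{1+\infty}$. We show that both sets of commutation relations are violated in every unitary CFT₃. Positivity of energy forces a positive, possibly infinite, Schwinger term into the first commutator beyond the leading $S$-subalgebra. The averaged null energy condition forces a term into $\mathcal L_\Lambda w_{1+\infty}$ that grows at least as the sixth power of the mode number. Our lower bounds on both terms are attained by the free scalar. In free theories we compute all the commutators and find a matrix Moyal algebra, which has the soft algebras as a quotient. In every CFT₃, the uncorrected $S$-algebra is recovered in an infinite boost limit.

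## 1 Introduction

### 1.1 Summary

The towers of soft theorems in four-dimensional gauge theory and gravity are organized by the $S$-algebra and by $\mathcal Lw_{1+\infty}$ [1]. It is natural to ask what becomes of these algebras in AdS₄, where holography supplies a unitary boundary theory in which to test them.

Sheta, Strominger, Tropper and Wei [2] identified the leading soft gluons in AdS₄ with the modes $\mathrm L^a_m$ of a light-transformed CFT₃ current. The commutators of these modes [3] give the leading $S$-subalgebra, and [2] argued that their $SO(3,2)$ descendants obey the full $S$-algebra. Strominger and Wei [4] then argued that the modes $\mathcal E_m$ of the averaged null energy operator generate the deformed algebra $\mathcal L_\Lambda w_{1+\infty}$ of [5,6] in every CFT₃. This picture has since been developed for free and large-$N$ models [7], in twistor space [8] and with supersymmetry [9]. The lowest commutators were rederived in [10].

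In this paper we test the higher commutators by inserting a complete set of states. Let $E$ be the Minkowski energy and $K$ the rotation-invariant special conformal generator. There are four results.

First, let $\mathrm L_m$ be the modes for one Hermitian charge, and let $\Delta$ be the lowest dimension at charge $q\neq0$. In states created by the operators of that dimension, every unitary CFT₃ obeys

$$
\big\langle[\mathrm L_{-1},[K,\mathrm L_1]]\big\rangle\ \ge\ \Big(1+\frac1{2\Delta}\Big)q^2\,\langle E^{-1}\rangle. \tag{1}
$$

The $S$-algebra sets the left side to zero.

Second, let $\Delta$ be the lowest nonzero dimension in the theory, and set $\kappa=2\Delta-1$. If $[\mathcal E_{-m},[K,\mathcal E_m]]$ has its $\mathcal L_\Lambda w_{1+\infty}$ value, then for $m\ge2$ the expectation value of $[\mathcal E_{-m},\mathrm{ad}_K^3\mathcal E_m]$ exceeds its $\mathcal L_\Lambda w_{1+\infty}$ value by at least

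$$
2m^2\Big[(m^2-1)^2-3\Delta\kappa\,(m^2-1)-\kappa^2\Big]\langle E^{-1}\rangle. \tag{2}
$$

This is positive in every theory for $m\ge7$. The free scalar saturates both (1) and (2).

Third, for free scalars and fermions we give all commutators of all descendants in closed form. The corrections are an infinite tower of light ray operators of spin $J\le0$. They lie in an ideal, and the quotient by it is the soft algebra.

Fourth, in every CFT₃ the descendants of $\mathrm L^a_m$ converge under infinite boosts to operators that obey the $S$-algebra exactly.

These results correct the conclusions of [2,4], and the point of departure is easy to locate. The Jacobi identity fixes a commutator of descendants from lower commutators only up to an operator that commutes with translations. Such operators are dropped in [2] by carrying the flat space soft theorem over to the descendants, and in appendix C of [4] by assuming that the algebra closes. Positivity shows that they cannot be dropped.

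There were earlier signs of obstructions. Higher moments of the null energy can fail to commute or to close [11,12], and the existence of light ray products depends on Regge behavior [13]. To our knowledge, no obstruction to the soft algebras valid in every unitary theory has been given.

Our methods have older sources. The use of a positive double commutator is due to Schwinger [14], and related arguments constrain positive energy representations of gauge groups [15]. Section 6 adapts the moment sum rules of quantum liquids [16]. Section 7 uses the oscillator description of singletons [17]. Moyal deformations of celestial algebras appear in [18].

### 1.2 Outline and discussion

Section 2 extracts a few explicit relations from the soft algebras. Section 3 reduces light ray operators to matrices in conformal quantum mechanics, and section 4 turns the relations into sum rules. Sections 5 and 6 prove (1) and (2). Section 7 solves the free theories, and section 8 takes the boost limit. One expectation value is computed in the appendix.

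Neither bound involves a central charge, so the corrections do not disappear at large $N$. There is no conflict with the flat space and twistor constructions, whose brackets are not commutators of Hermitian operators on a positive energy Hilbert space. We do not address the four-dimensional light ray algebras of [19].

In an interacting theory our sums may diverge. The commutator then does not exist on the states we use, which are ordinary smeared local operators acting on the vacuum. We do not decide when this happens, and we obtain the complete corrected algebra only for free theories. Our bounds do not apply to brackets defined by subtracting divergences, or to a domain that omits these states. In free theories nothing diverges, and the corrections are operator identities.

## 2 Light ray operators and soft algebras

In this section we fix conventions and list the relations to be tested. By a unitary CFT₃ we mean one with a stress tensor, a unique vacuum, and a discrete spectrum with finite multiplicities.

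The light rays of [2,4] join a pair of antipodal points and are labeled by an angle $\phi$. We take them to be the generators of $\mathcal I^+$ of a Minkowski patch. The light transforms are then the charge and energy fluxes of [20], with modes

$$
\mathrm L^a_m=\oint d\phi\,e^{im\phi}\,\mathrm L^a(\phi),\qquad \mathcal E_m=\oint d\phi\,e^{im\phi}\,\mathcal E(\phi).
$$

We use the following standard facts [20,21]. The modes commute with translations, annihilate the vacuum, and have dimensions $0$ and $1$ respectively. The lowest modes are the global charges:

$$
\mathrm L^a_0=Q^a,\qquad \mathcal E_0=P\equiv P^0,\qquad \mathcal E_{\pm1}=P_\pm\equiv P^1\pm iP^2 .
$$

The averaged null energy condition (ANEC) states that $\mathcal E(\phi)\ge0$ [22].

The soft algebras are conveniently written on twistor space [6]. Take real coordinates with $\{\lambda_i,\mu_j\}=\delta_{ij}$, $i,j=1,2$, and define

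$$
z=\lambda_1+i\lambda_2=\sqrt{2E}\,e^{i\phi/2},\qquad y=\mu_1+i\mu_2,\qquad y\bar z=2(\xi+i\ell).
$$

Then $\{\ln E,\xi\}=\{\phi,\ell\}=1$. The conformal generators correspond to quadratic polynomials, with commutators given by $i\{\,,\}$. In particular,

$$
P\leftrightarrow E,\qquad K\leftrightarrow\tfrac12y\bar y=\frac{\xi^2+\ell^2}{E},\qquad K_+\leftrightarrow\tfrac12y^2,\qquad K_-\leftrightarrow\tfrac12\bar y^2 .
$$

Under translations, Lorentz transformations and dilations, $\mathrm L^a_m$ and $\mathcal E_m$ transform like the functions $e^{im\phi}$ and $Ee^{im\phi}$.

Let $\mathcal V_J$ be the span of the monomials of total degree $2J-2$ that are polynomial in $y,\bar y$ and Laurent in $z,\bar z$. We call $J$ the spin. Up to constant factors, the generators of [2,4] are

$$
S^{p,a}_{\bar m,m}\leftrightarrow t^a\,\bar y^{\,p-1+\bar m}y^{\,p-1-\bar m}z^{1-p+m}\bar z^{\,1-p-m},
$$

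$$
w^p_{\bar m,m}\leftrightarrow\bar y^{\,p-1+\bar m}z^{p-1-\bar m}y^{\,2-p+m}\bar z^{\,2-p-m},
$$

where $t^a$ generate the symmetry algebra $\mathfrak g$. Thus the $S$-algebra is $\mathfrak g\otimes\mathcal V_1$ with pointwise multiplication. The wedge $\bar m+p\ge1$, $m-p\ge-2$ of $\mathcal L_\Lambda w_{1+\infty}$ used in [4] is $\mathcal V_2$ with the Poisson bracket.

Fix one Hermitian generator $Q$ and drop its color index. The operator $[K,\mathrm L_m]$ is a combination of $p=\frac32$ generators of the same color. The $S$-algebra therefore requires

$$
[\mathrm L_{-m},[K,\mathrm L_m]]=0. \tag{3}
$$

For a function $g(\phi)$, the Poisson bracket gives

$$
\mathrm{ad}_K(Eg)=-2i(\xi g+\ell g'),\qquad \mathrm{ad}_K^3(Eg)=8i\,\ell^3(g'''+g')/E^2 .
$$

Hence $\mathcal L_\Lambda w_{1+\infty}$ requires

$$
[\mathcal E_{-m},[K,\mathcal E_m]]=2(m^2+1)P, \tag{4}
$$

$$
[\mathcal E_{-m},\mathrm{ad}_K^3\mathcal E_m]=24m^2(m^2-1)\,W. \tag{5}
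$$

Here $W$ is the operator corresponding to $\ell^2/E$. Since $\mathrm{ad}^2_{K_\mp}(Ee^{\pm2i\phi})=-24(\xi\mp i\ell)^2/E$, it is

$$
W=\tfrac12K+\tfrac1{96}\big(\mathrm{ad}_{K_-}^2\mathcal E_2+\mathrm{ad}_{K_+}^2\mathcal E_{-2}\big). \tag{6}
$$

The action of $\mathcal V_2$ on $\mathcal V_1$ gives one further relation,

$$
[\mathrm L_{-m},[K,\mathcal E_m]]=2m^2Q. \tag{7}
$$

For $m=1$, the operator $[K,\mathcal E_1]=[K,P_+]$ is a Lorentz generator. In that case (4) and (7) follow from conformal symmetry and hold in every theory.

## 3 Reduction to conformal quantum mechanics

In this section we separate the energy dependence of the light ray operators from their dynamical content.

The generators $P$, $K$ and the dilation form the $\mathfrak{sl}(2,\mathbb R)$ that preserves the time axis, and $\frac12(P+K)$ is the cylinder Hamiltonian. Choose an orthonormal basis $\mathcal O_n$ of non-identity local operators that are primary under this subalgebra. Unitarity requires their dimensions to obey $j_n\ge\frac12$.

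Each $\mathcal O_n$ generates a lowest weight representation [23]. We realize it on wavefunctions $F(E)\in L^2(\mathbb R_+,dE/E)$, with $\mathcal O_n(t,\vec0)|0\rangle\propto E^{j_n}e^{iEt}$. The orthogonal complement of the vacuum is then spanned by the states $F\otimes|n\rangle$, on which

$$
P=E,\qquad K=E^{-1}\big(C_n-\vartheta(\vartheta-1)\big),\qquad \vartheta=E\partial_E,\qquad C_n=j_n(j_n-1). \tag{8}
$$

Suppose $X$ has dimension $s$ and commutes with $P$. Time translations, dilations and positivity of energy imply

$$
\langle\mathcal O_n^\dagger(t)\,X\,\mathcal O_{n'}(t')\rangle\propto(t-t'-i\epsilon)^{-j_n-j_{n'}-s}.
$$

After a Fourier transform, this says that $X$ is $E^s$ times an energy-independent matrix. We write

$$
\mathrm L_m=\hat L_m,\qquad \mathcal E_m=E\,\hat e_m,\qquad \hat L_m^\dagger=\hat L_{-m},\qquad \hat e_m^\dagger=\hat e_{-m}.
$$

The descendants follow from (8). If the $nn'$ matrix element of an operator is $E^s\,u(\vartheta)$, then that of its commutator with $K$ is $E^{s-1}\tilde u(\vartheta)$, where

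$$
\tilde u(x)=u(x)\big[C_n-(x+s)(x+s-1)\big]-u(x-1)\big[C_{n'}-x(x-1)\big].
$$

Iterating, with $\omega=C_n-C_{n'}$, gives

$$
\begin{aligned}
[K,\mathrm L_m]_{nn'}&=E^{-1}\,\omega\,(\hat L_m)_{nn'},\\
[K,\mathcal E_m]_{nn'}&=(\omega-2\vartheta)\,(\hat e_m)_{nn'},\\
(\mathrm{ad}_K^2\mathcal E_m)_{nn'}&=E^{-1}\big(\omega^2-2C_{n'}-2(\omega+1)\vartheta+2\vartheta^2\big)(\hat e_m)_{nn'},\\
(\mathrm{ad}_K^3\mathcal E_m)_{nn'}&=E^{-2}\,\omega\,(\omega^2-2C_n-2C_{n'})\,(\hat e_m)_{nn'}.
\end{aligned}\tag{9}
$$

Finally, the ANEC says that the matrices $\hat e(\phi)$ are positive, and $\mathcal E_0=P$ says that they integrate to the identity. For finite linear combinations $u,v$ of basis vectors, the Cauchy–Schwarz inequality gives

$$
|\langle u|\hat e_m|v\rangle|\le\oint d\phi\,\langle u|\hat e(\phi)|u\rangle^{1/2}\langle v|\hat e(\phi)|v\rangle^{1/2}\le\|u\|\,\|v\|. \tag{10}
$$

Thus $\hat e_m$ has norm at most one.

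## 4 Sum rules

We now evaluate the commutators of section 2 in the lightest states of a sector. The sector is either an eigenspace $Q=q\ne0$ or the whole orthogonal complement of the vacuum. Each is preserved by $\mathrm L_m$, $\mathcal E_m$ and the conformal group.

Let $\Delta$ be the smallest $j_n$ in the sector, and let $|\alpha\rangle$, $\alpha=1,\dots,N_0$, be the basis vectors with $j_\alpha=\Delta$. These are conformal primaries. For every $n$ in the sector,

$$
\omega_n\equiv C_n-\Delta(\Delta-1)=(j_n-\Delta)(j_n+\Delta-1)\ge0. \tag{11}
$$

Take any real normalized $F\in C_c^\infty(0,\infty)$. We write $\langle\,\cdot\,\rangle$ for the expectation value in $F\otimes|\alpha\rangle$, averaged over $\alpha$. These states are created by smearing $\mathcal O_\alpha$ with a Schwartz function, and the support of $F$ removes any problem at zero energy.

For two descendants $X$ and $Y$, we define $\langle[X,Y]\rangle$ by summing the contributions $X_{\alpha n}Y_{n\alpha}-Y_{\alpha n}X_{n\alpha}$ over $n$. If $X$, $Y$ and their adjoints map our states to normalizable vectors, this series converges to the usual expectation value. So an operator relation on these states implies the corresponding sum rule. It is in this weaker sense that we test (3)–(5) and (7).

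For fixed $m\ge1$, define

$$
\sigma_n=\frac1{2N_0}\sum_{\alpha,\pm}|(\hat L_{\pm m})_{n\alpha}|^2,\qquad 
\nu_n=\frac1{2N_0}\sum_{\alpha,\pm}|(\hat e_{\pm m})_{n\alpha}|^2,
$$

$$
\tau_n=\frac1{2N_0}\sum_\alpha\Big[\overline{(\hat L_m)_{n\alpha}}\,(\hat e_m)_{n\alpha}+\overline{(\hat e_{-m})_{n\alpha}}\,(\hat L_{-m})_{n\alpha}\Big].
$$

The Cauchy–Schwarz inequality and (10) give

$$
|\tau_n|^2\le\sigma_n\nu_n,\qquad s_m\equiv\sum_n\nu_n\le1. \tag{12}
$$

Because $F$ is real, integration by parts gives $\langle\vartheta\rangle=0$ and $\langle\vartheta E\rangle=-\langle E\vartheta\rangle=\frac12\langle E\rangle$. Substituting (9), we find

$$
\langle[\mathrm L_{-m},[K,\mathrm L_m]]\rangle=2\langle E^{-1}\rangle\sum_n\omega_n\sigma_n, \tag{13}
$$

$$
\langle[\mathrm L_{-m},[K,\mathcal E_m]]\rangle=2\sum_n\omega_n\tau_n, \tag{14}
$$

$$
\langle[\mathcal E_{-m},[K,\mathcal E_m]]\rangle=2\langle E\rangle\sum_n(\omega_n+1)\nu_n, \tag{15}
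$$

$$
\langle[\mathcal E_{-m},\mathrm{ad}_K^3\mathcal E_m]\rangle=2\langle E^{-1}\rangle\sum_n\Pi(\omega_n)\nu_n, \tag{16}
$$

where

$$
\Pi(\omega)=\omega\big[(\omega-1)^2-\kappa^2\big],\qquad\kappa=2\Delta-1.
$$

For example, the two orderings in (15) contribute

$$
|(\hat e_m)_{n\alpha}|^2\,E(\omega_n-2\vartheta)+|(\hat e_{-m})_{n\alpha}|^2\,(\omega_n+2\vartheta)E .
$$

Each of the two differential operators has expectation value $(\omega_n+1)\langle E\rangle$. In (16) we used $2C_n+2C_\alpha=2\omega_n+\kappa^2-1$.

Every term in (13) and (15) is nonnegative, as are all but finitely many terms in (16). These three series therefore have unambiguous values, possibly $+\infty$.

## 5 The Schwinger term in the $S$-algebra

In this section we work in a sector with $q\neq0$. Such a sector exists whenever $Q$ acts nontrivially. For semisimple $\mathfrak g$, the currents themselves provide one.

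Suppose that (4) and (7) hold for a given $m$. By (14) and (15),

$$
\sum_n\omega_n\tau_n=m^2q,\qquad\sum_n\omega_n\nu_n=m^2+1-s_m. \tag{17}
$$

By (11), (12) and the Cauchy–Schwarz inequality,

$$
m^4q^2\le\Big(\sum_n\omega_n\sigma_n\Big)\Big(\sum_n\omega_n\nu_n\Big).
$$

Inserting this into (13) gives

$$
\langle[\mathrm L_{-m},[K,\mathrm L_m]]\rangle\ \ge\ \frac{2m^4q^2}{m^2+1-s_m}\,\langle E^{-1}\rangle\ \ge\ \frac{2m^4q^2}{m^2+1}\,\langle E^{-1}\rangle. \tag{18}
$$

For $m=1$ we can remove the hypothesis and improve the constant. Since $\mathcal E_{\pm1}=P_\pm$ are conformal generators, $\mathrm{ad}_K^3\mathcal E_{\pm1}=0$. The last line of (9) then shows that $\nu_n$ vanishes unless $\Pi(\omega_n)=0$. The roots of $\Pi$ are $0$ and $1\pm\kappa$, the largest being $2\Delta$.

The sums in (17) therefore have finitely many terms, and their values are fixed by conformal symmetry. Moreover,

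$$
2=\sum_n(\omega_n+1)\nu_n\le(2\Delta+1)s_1,\qquad\text{so}\qquad 2-s_1\le\frac{4\Delta}{2\Delta+1}.
$$

The first inequality in (18) now becomes (1).

**We conclude that (1) holds in every charged sector of every unitary CFT₃. The relation (3), and with it the $S$-algebra, fails already at $m=1$.** At higher $m$, the Schwinger term grows at least as $m^2$ whenever (4) and (7) hold.

The proof of (1) used only the conformal transformation laws of $\mathrm L_m$ and the identity $\mathrm L_0=Q$. No redefinition of the generators that preserves these properties can restore the algebra.

## 6 The Schwinger term in $\mathcal L_\Lambda w_{1+\infty}$

We next take the sector to be the whole orthogonal complement of the vacuum. The stress tensor has dimension three, so $\frac12\le\Delta\le3$ and $0\le\kappa\le5$.

Suppose that (4) holds for some $m\ge2$, and set $M=m^2$. The weights $\nu_n$ have total mass at most one, while their first moment is of order $M$. Their third moment must then be at least of order $M^3$. But the right side of (5) is only of order $M^2$.

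To make this precise, expand $\Pi$ about $M$:

$$
\Pi(\omega)=\Pi(M)+\Pi'(M)(\omega-M)+(\omega-M)^2(\omega+2M-2).
$$

The last term is nonnegative for $\omega\ge0$. From (4) and (15),

$$
\sum_n(\omega_n-M)\nu_n=(M+1)(1-s_m).
$$

It follows that

$$
\sum_n\Pi(\omega_n)\nu_n\ \ge\ \Pi(M)+(1-s_m)\big[(M+1)\Pi'(M)-\Pi(M)\big].
$$

The square bracket equals $2M^3+M^2-4M+1-\kappa^2$, which is positive for $M\ge4$ and $\kappa\le5$. The ANEC gives $s_m\le1$. Hence (16) implies

$$
\langle[\mathcal E_{-m},\mathrm{ad}_K^3\mathcal E_m]\rangle\ \ge\ 2m^2\big[(m^2-1)^2-\kappa^2\big]\langle E^{-1}\rangle. \tag{19}
$$

The operator $W$ is linear in the stress tensor, and its expectation value is fixed by symmetry. The appendix shows that

$$
\langle W\rangle=\tfrac14\Delta\kappa\,\langle E^{-1}\rangle. \tag{20}
$$

Subtracting $24m^2(m^2-1)\langle W\rangle$ from (19) gives (2).

The bracket in (2) decreases with $\Delta$. At $\Delta=3$ and $m=7$ it equals $48^2-45\cdot48-25=119$, and it increases for larger $m$. At $m=2$ it is positive for $\Delta\le0.96$, a range that includes the Ising model.

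**We conclude that in every unitary CFT₃, and for each $m\ge7$, at least one of the relations (4) and (5) fails. If (4) holds, the violation of (5) is at least (2).** In particular, the descendants of the ANEC operator do not obey $\mathcal L_\Lambda w_{1+\infty}$, or any algebra that contains it with the same identification of generators.

## 7 The exact algebra in free theories

In this section we compute all the commutators for $N$ real scalars or $N$ Majorana fermions, with $\mathfrak g\subset\mathfrak{so}(N)$. This also shows that our bounds are sharp.

One-particle wavefunctions are $\mathbb C^N$-valued functions of $\lambda\in\mathbb R^2$, even for scalars and odd for fermions. The conformal generators are the Weyl-ordered quadratics in $\lambda$ and $\mu=-i\partial_\lambda$ [17]. The operators $\mathrm L^a_m$ and $\mathcal E_m$ measure the charge and energy of each particle, acting on it by $t^ae^{im\phi}$ and $Ee^{im\phi}$ [7,20].

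For an $N\times N$ matrix $A$ and $h\in\mathcal V_J$, let $\Gamma(Ah)$ be the second quantization of $A$ times the Weyl-ordered differential operator with symbol $h$. These operators preserve the dense domain of states with finitely many particles and smooth wavefunctions compactly supported away from every $\lambda=0$.

Weyl-ordered operators multiply by the Moyal product

$$
h\star h'=\sum_{k\ge0}\frac{(i/2)^k}{k!}\{h,h'\}_k,
$$

$$
\{h,h'\}_k=(\partial_\lambda\!\cdot\partial_{\mu'}-\partial_\mu\!\cdot\partial_{\lambda'})^k\,h(\lambda,\mu)\,h'(\lambda',\mu')\Big|_{\lambda'=\lambda,\ \mu'=\mu}.
$$

The sum terminates because the symbols are polynomial in $\mu$. Second quantization preserves commutators, and $\{h',h\}_k=(-1)^k\{h,h'\}_k$. We obtain the exact algebra

$$
[\Gamma(Ah),\Gamma(Bh')]=\sum_{k\ge0}\frac{(i/2)^k}{k!}\,\Gamma\Big(\big(AB-(-1)^kBA\big)\{h,h'\}_k\Big). \tag{21}
$$

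For a conformal generator, only $k=1$ contributes. Every descendant of $\mathrm L^a_m$ or $\mathcal E_m$ is therefore $\Gamma$ of exactly the function assigned to it in section 2. So (21) gives all their commutators.

The $k$th term maps $\mathcal V_J\times\mathcal V_{J'}$ to $\mathcal V_{J+J'-1-k}$. Define

$$
\mathfrak I=\bigoplus_{J\le0}\mathfrak{gl}_N\otimes\mathcal V_J,\qquad 
\mathfrak A=(1\otimes\mathcal V_2)\oplus(\mathfrak g\otimes\mathcal V_1)\oplus\mathfrak I .
$$

Only odd $k$ occur when one of the matrices is the identity. Hence a commutator with an element of $\mathfrak A$ never raises the spin. The only terms of positive spin are the $k=0$ term between two currents and the $k=1$ terms between $\mathcal V_2$ and $\mathcal V_2$ or $\mathcal V_1$. It follows that $\mathfrak A$ is a Lie algebra, that $\mathfrak I$ is an ideal, and that

$$
\mathfrak A/\mathfrak I\ \cong\ \mathcal L_\Lambda w_{1+\infty}\ltimes S, \tag{22}
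$$

with the wedge of [4] understood.

The first corrections are explicit. On one particle, (8) holds with $C=\ell^2-\frac14$, where $\ell=-i\partial_\phi$ is an integer for scalars and a half-odd integer for fermions. Also $\hat e_m=e^{im\phi}$, and Weyl ordering gives $W=\ell^2/E$. For the transition $\ell\to\ell+m$, the last line of (9) equals

$$
E^{-2}\,m(m^2-1)\,x(x^2-1),\qquad x=2\ell+m.
$$

Relations (4) and (7) hold exactly, while (3) and (5) are replaced by

$$
[\mathrm L_{-m},[K,\mathrm L_m]]=2m^2\,\Gamma(t^2/E), \tag{23}
$$

$$
[\mathcal E_{-m},\mathrm{ad}_K^3\mathcal E_m]=24m^2(m^2-1)W+2m^2(m^2-1)^2\,\Gamma(1/E). \tag{24}
$$

Both new operators are positive and commute with translations, which is why the Jacobi identity does not detect them.

In one-particle states $s_m=1$. Equation (23) thus saturates the first inequality in (18) for every $m$, for both scalars and fermions. For scalars, $\Delta=\frac12$ and $\kappa=0$, so (23) saturates (1) and (24) saturates (2) for every $m\ge2$.

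The corrections do not stop at spin zero. The operator $\mathrm{ad}_K^k\mathrm L_1$ has symbol $t\,(-i\mu\cdot\partial_\lambda)^ke^{i\phi}$. Commuting it $k$ times with $\mathrm L_1$ gives $k!\,t^{k+1}$ times the contraction of $\partial_\lambda^ke^{i\phi}$ with $k$ copies of $\partial_\lambda e^{i\phi}$. The vector $\partial_\lambda e^{i\phi}$ is tangent to the circle of constant $E$, and

$$
\partial_v^k\,\frac{1+iv}{1-iv}\Big|_{v=0}=2\,i^kk!\qquad(k\ge1).
$$

Therefore

$$
\mathrm{ad}_{\mathrm L_1}^k\,\mathrm{ad}_K^k\,\mathrm L_1=2(-1)^k(k!)^2\,\Gamma\big(t^{k+1}E^{-k}e^{i(k+1)\phi}\big),
$$

which is a nonzero operator of spin $1-k$.

**We conclude that the light ray operators of a free CFT₃ obey (21). Their commutators contain every spin $J\le0$, and the soft algebras appear as the quotient (22).**

## 8 The $S$-algebra from infinite boosts

Finally we return to an arbitrary unitary CFT₃ and exhibit a limit in which the full $S$-algebra holds.

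Write $\mathrm L^a[f]=\oint d\phi\,f\,\mathrm L^a(\phi)$. Every descendant is a linear combination of operators

$$
X^a_h=\mathrm{ad}_{K_1}\cdots\mathrm{ad}_{K_k}\mathrm L^a[f],
$$

where $f$ is a trigonometric polynomial and each $K_i$ corresponds to one of $\mu_1^2$, $\mu_1\mu_2$, $\mu_2^2$. The label $h\in\mathcal V_1$ is the function obtained by applying the same brackets to $f$.

Let $U_\eta$ be the combined boost and dilation

$$
(\lambda_1,\lambda_2,\mu_1,\mu_2)\mapsto(e^\eta\lambda_1,\lambda_2,e^{-\eta}\mu_1,\mu_2).
$$

Conjugation by $U_\eta$ multiplies each $K_i$ by $e^{-2\eta}$, $e^{-\eta}$ or $1$. It also replaces $f$ by

$$
f_\eta(\phi)=f\big(2\arctan(e^{-\eta}\tan\tfrac\phi2)\big).
$$

The functions $f_\eta$ are uniformly bounded, and tend to $f(0)$ for $\phi\neq\pi$ as $\eta\to\infty$.

Consider matrix elements between finite linear combinations of cylinder energy eigenstates. By rotation covariance, those of $\mathrm L^a(\phi)$ are trigonometric polynomials in $\phi$. Dominated convergence gives $\mathrm L^a[f_\eta]\to f(0)Q^a$ in all such matrix elements.

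The $K_i$ preserve these states and commute with $Q^a$, so $U_\eta^\dagger X^a_hU_\eta\to0$ for $k\ge1$. In that case $h$ is homogeneous of degree $k$ in $\mu$ and vanishes at $\mu=0$. For every $k$, the limit is therefore $h(\gamma_0)Q^a$, where $\gamma_0$ is the point $\lambda=(1,0)$, $\mu=0$.

Now let $\gamma$ be any point with $\lambda\ne0$, taken up to scale. Such a point labels a light ray. Translations act as $\mu\mapsto\mu+x\lambda$ with $x$ a symmetric matrix, so some rotation and translation $V_\gamma$ carries $\gamma_0$ to $\gamma$. Conjugation by $V_\gamma$ turns $X^a_h$ into a finite combination of descendants, with the same coefficients as in the transformation of $h$. Hence

$$
\lim_{\eta\to\infty}(V_\gamma U_\eta)^\dagger\,X^a_h\,(V_\gamma U_\eta)=h(\gamma)\,Q^a \tag{25}
$$

in all the matrix elements above.

With the convention $[Q^a,Q^b]=-if^{abc}Q^c$ of [2], the limiting operators obey

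$$
[h(\gamma)Q^a,\,h'(\gamma)Q^b]=-if^{abc}\,(hh')(\gamma)\,Q^c .
$$

This is the $S$-algebra, in the evaluation representation at $\gamma$. The functions $h$ at levels $k=0,1$ include $e^{\pm i\phi}$ and $(\xi\pm i\ell)/E$, which generate the ring $\mathcal V_1$. For semisimple $\mathfrak g$, commutators therefore reach every $S$-generator. The representations (25), taken together over all $\gamma$, are faithful. Note that the limit is taken before the commutator.

In conclusion, **every unitary CFT₃ with a nonabelian global symmetry realizes the $S$-algebra in the infinite boost limit (25), and none realizes it by the commutators of the light ray operators themselves.**

## A The expectation value of $W$

Here we derive (20). First, $[P,W]=0$. Indeed, commuting $P$ through (6) uses only the conformal algebra, the Lorentz transformation of $\mathcal E_{\pm2}$ into $\mathcal E_{\pm1}=P_\pm$, and $[P,\mathcal E_m]=0$. The computation is therefore identical to the one giving $\{E,\ell^2/E\}=0$. Since $W$ has dimension $-1$, it equals $E^{-1}\hat W$ for a constant matrix $\hat W$.

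For $\Delta>\frac12$, we find the average of $\hat W_{\alpha\alpha}$ by using the cylinder eigenstates $F\propto E^\Delta e^{-E}$. All wavefunctions that arise are $O(E^\Delta)$ at small $E$. The boundary terms in integration by parts are then $O(E^{2\Delta-1})$ and vanish. In these states,

$$
\langle K\rangle=\Delta,\qquad\langle E^{-1}\rangle=2/\kappa .
$$

Because $P_-$ commutes with both $K_-$ and $\mathcal E_2$,

$$
\mathrm{ad}_{K_-}^2\mathcal E_2=[P_-+K_-,\,[K_-,\mathcal E_2]].
$$

The generator $P_-+K_-$ is a complexified rotation of the spatial $S^2$, so it preserves the lowest energy level. The trace of this commutator over that level vanishes, and the same holds for the conjugate term in (6). Thus $\langle W\rangle=\Delta/2$ in these states, and the average of $\hat W_{\alpha\alpha}$ is $\Delta\kappa/4$. This proves (20) for every profile $F$.

For $\Delta=\frac12$, the lowest operators are free scalars. The Ward identity fixes the stress tensor matrix elements within their conformal families to the free values. Section 7 then gives $\hat W_{\alpha\alpha}=\ell^2=0$, again in agreement with (20).
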